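\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}
\title{Engel elements in groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has finite abelian subgroup rank if each of its abelian subgroups has finite torsion-free rank and finite $p$-rank for every prime $p$.

We prove that in such a group the left Engel elements form the Hirsch-Plotkin radical and the right Engel elements form the hypercenter. In particular, every Engel group of finite rank is locally nilpotent. This answers a question of Abdollahi. We also prove that, in an arbitrary group, a left Engel element of finite order with Chernikov centralizer has Chernikov normal closure.
\end{abstract}

\maketitle

\section{Introduction}

A group has finite rank if, for some integer $r$, all its finitely generated subgroups are $r$-generated. It has \emph{finite abelian subgroup rank} if it contains neither an infinite elementary abelian subgroup nor a free abelian subgroup of infinite rank. The second condition holds whenever all abelian subgroups have finite rank, and no common bound on these ranks is required. Neither condition implies any form of solubility, as the infinite simple groups of Olshanskii show \cite{olsh}.

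Put $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$. We call $a\in G$ a left Engel element if for each $x\in G$ the sequence $[x,{}_n\,a]$ reaches $1$, and a right Engel element if the same is true of each sequence $[a,{}_n\,x]$. The sets of these elements are denoted by $L(G)$ and $R(G)$, and $G$ is an Engel group if $G=L(G)$. The Hirsch-Plotkin radical $HP(G)$, which is the largest normal locally nilpotent subgroup of $G$, always lies in $L(G)$. The hypercenter $Z_\infty(G)$ always lies in $R(G)$ (see \cite[12.3.2]{rob}).

In general $L(G)$ need not even be a subgroup, by an example of Bludov (see \cite[Section 3.1]{abd}). The equality $L(G)=HP(G)$ was established by Baer for groups with the maximal condition \cite{baer} and by Gruenberg for soluble and for linear groups \cite{grue59,grue66}. Plotkin extended Baer's theorem to groups with the maximal condition on abelian subgroups (\cite{plo58}, see also Peng \cite{peng}). Under the minimal condition on abelian subgroups, Held dealt with bounded Engel elements \cite{held} and Martin obtained the equality $L(G)=HP(G)$ (see \cite[Part 2, p.~56]{rob72} and also \cite{mp}).

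Both of these chain conditions imply finite abelian subgroup rank. Abdollahi \cite[Section 3.1.2]{abd} asked whether $L(G)$ is a subgroup when $G$ has finite rank and, more generally, when all abelian subgroups of $G$ have finite rank. Our main result gives a positive answer to both parts of the question and identifies the subgroup.

\begin{theorem}\label{main} Let $G$ be a group of finite abelian subgroup rank.
\begin{itemize}
\item[1.] The set of left Engel elements of $G$ is the Hirsch-Plotkin radical.
\item[2.] The set of right Engel elements of $G$ is the hypercenter.
\end{itemize}
\end{theorem}

Thus an Engel group of finite abelian subgroup rank is hypercentral. In particular, an Engel group of finite rank is locally nilpotent, and an Engel group of finite cohomological dimension is nilpotent. No part of the hypothesis can be omitted: Golod \cite{golod} constructed finitely generated non-nilpotent Engel groups that are $p$-groups, for any given prime $p$, as well as torsion-free ones.

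For Claim 1 we actually need the rank condition only on locally nilpotent subgroups generated by Engel elements (Theorem \ref{local}). For an element of finite order it is enough to impose it on the centralizer.

\begin{theorem}\label{cent} Let $a$ be a left Engel element of finite order $n$ in a group $G$. Assume that $C_G(a)$ has no infinite elementary abelian $p$-subgroup for any prime $p$ dividing $n$. Then the normal closure of $a$ is a locally nilpotent Chernikov group.
\end{theorem}

The nearest earlier result seems to be that of Popov \cite{popov} on $p$-groups with an element $a$ of order $p$ whose centralizer is Chernikov. Such a group either is Chernikov or has a section which is not locally finite and in which the image of $a$ lies in a unique maximal locally finite subgroup. We do not know whether Theorem \ref{cent} has an analogue for elements of infinite order.

Our use of an extremal choice follows Shumyatsky's proof that almost Engel linear groups are finite-by-hypercentral \cite{shu}. There one makes an extremal choice by means of a chain condition and then exploits the fact that the centralizer of an element $a$ normalizes a finite set attached to $a$, its Engel sink. For an Engel element the sink is trivial, and we work with a maximal locally nilpotent subgroup $U$ generated by Engel elements. An extremal choice allows us to assume that $C_G(a)$ normalizes $U$. We then use the finiteness of the number of conjugacy classes of $U$ inside $a^G$. It follows that the intersections $U\cap U^g$ containing $a$ fall into finitely many conjugacy classes. This takes the place of the maximal condition in the classical argument of Baer and Plotkin, which we recall in Section 3. Elements of finite order are treated in this way in Section 4, and in Section 5 the general case is reduced to that one.

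\section{Preliminaries}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A subset of a group is called normal if it is closed under conjugation. A Chernikov group is a finite extension of a direct product of finitely many Pr\"ufer groups. Such a group satisfies the minimal condition on subgroups and therefore is not isomorphic to a proper subgroup of itself.

Plotkin proved that $L(G)=HP(G)$ whenever $G$ has an ascending series with locally nilpotent factors \cite[Theorem 9]{plo55}. The following special case will be used repeatedly.

\begin{lemma}\label{plotkin} Let $K$ be a group generated by left Engel elements. If $K$ has a normal subgroup $N$ such that both $N$ and $K/N$ are locally nilpotent, then $K$ is locally nilpotent.
\end{lemma}

The next lemma combines theorems of Chernikov and Mal'cev (see \cite[Section 6.3]{rob72}).

\begin{lemma}\label{structure} Let $K$ be a locally nilpotent group of finite abelian subgroup rank and let $T$ be its torsion subgroup. Then the primary components of $T$ are Chernikov groups, $K/T$ is a nilpotent group of finite rank, and $K$ is hypercentral.
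\end{lemma}

For a locally nilpotent group $K$ let $h(K)$ be the supremum of the Hirsch lengths of its finitely generated subgroups. If $K$ is as in Lemma \ref{structure}, then $h(K)$ is finite. The lemma also shows that all elementary abelian sections of $K$ are finite, and so every quotient of $K$ again has finite abelian subgroup rank. Finally, if $K$ is generated by elements of order dividing $n$, then $K$ is the product of its $p$-components for the primes $p$ dividing $n$, and hence is Chernikov.

We will also need the following standard facts.

\begin{itemize}
\item In a hypercentral group every proper subgroup is smaller than its normalizer (see \cite[Section 12.2]{rob}).

\item Blackburn: A locally finite $p$-group containing an element with Chernikov centralizer is Chernikov (see \cite{black} or \cite[Chapter 3]{kw}).

\item A finitely generated nilpotent group has a torsion-free subgroup of finite index. A subgroup of such a group has finite index if and only if it has the same Hirsch length, and if and only if it contains a positive power of every element.

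\item Mal'cev: A torsion-free nilpotent group $B$ embeds in a divisible torsion-free nilpotent group in which every element has a positive power in $B$. This group, the completion of $B$, is unique up to an isomorphism that is the identity on $B$ (see \cite[Section 17.3]{km}).

\item Heineken: The inverse of a right Engel element is a left Engel element (see \cite[12.3.1]{rob}).

\item Hall: If $B$ is a normal nilpotent subgroup of $K$ and $K/B'$ is nilpotent, then $K$ is nilpotent (see \cite[5.2.10]{rob}).

\item Kolchin: A group of unipotent transformations of a nonzero finite-dimensional vector space fixes a nonzero vector (see \cite[Chapter 1]{wehr}).
\end{itemize}

We close the section with two elementary lemmas, for which no novelty is claimed.

\begin{lemma}\label{chern} Let $K$ be a Chernikov group and $n$ a positive integer.
\begin{itemize}
\item[1.] The elements of $K$ of order dividing $n$ form finitely many conjugacy classes.
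\item[2.] If $K$ is generated by such elements and is the union of a chain $I_1\leq I_2\leq\cdots$ of normal subgroups, then $K=I_k$ for some $k$.
\end{itemize}
\end{lemma}
\begin{proof} Let $A$ be the divisible abelian normal subgroup of finite index in $K$. For Claim 1 it suffices to consider one coset $xA$ with $x^n=1$. For $b\in A$ we have $(xb)^n=\nu(b)$, where $\nu(b)=b^{x^{n-1}}\cdots b^xb$. The map $\nu$ is an endomorphism of $A$, and its kernel $B$ contains $[A,x]$. Since $\nu(b)\equiv b^n$ modulo $[A,x]$, the abelian group $B/[A,x]$ has exponent dividing $n$. It satisfies the minimal condition and so is finite. Now $(xb)^c=xb[c,x]^{-1}$ for $c\in A$, which shows that all elements of $xb[A,x]$ are conjugate. Hence $xB$ meets only finitely many conjugacy classes.

In Claim 2 we have $K=AI_k$ for some $k$, because $K/A$ is finite. Then $K/I_k$ is a divisible abelian group generated by elements of order dividing $n$, and so it is trivial.
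\end{proof}

\begin{lemma}\label{core} Let $P_1$ and $P_2$ be finitely generated nilpotent subgroups of a group, and suppose that $P_1\cap P_2$ has finite index in each of them. Then $P_1\cap P_2$ has a subgroup of finite index which is normal in $\langle P_1,P_2\rangle$.
\end{lemma}
\begin{proof} Choose a torsion-free subgroup $B$ of finite index in $P_1\cap P_2$ and let $M$ be its completion. The group $B$ embeds as a subgroup of finite index in the quotient of $P_i$ by its torsion subgroup, so the completion of this quotient is also a completion of $B$. Thus for $i=1,2$ there is a homomorphism $\varphi_i\colon P_i\to M$ which is the identity on $B$. The subgroup $Q=\langle\varphi_1(P_1),\varphi_2(P_2)\rangle$ of $M$ is finitely generated and each of its elements has a positive power in $B$. Therefore $B$ has finite index in $Q$.

Let $B_i$ be the normal core of $B$ in $P_i$, and let $A$ be the normal core of $B_1\cap B_2$ in $Q$. Then $A$ has finite index in $B$. If $y\in A$ and $x\in P_i$, then $y^x\in B_i\leq B$, whence
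$$y^x=\varphi_i(y^x)=y^{\varphi_i(x)}\in A.$$
So both $P_1$ and $P_2$ normalize $A$.
\end{proof}

\section{Subgroups generated by Engel elements}

From now on $X$ denotes a normal subset of a group $G$ consisting of left Engel elements. For a subgroup $K\leq G$ we put $K_X=\langle K\cap X\rangle$. Note that every element normalizing $K$ also normalizes $K_X$. We write $\mathcal N=\mathcal N(G,X)$ for the set of all locally nilpotent subgroups $K$ such that $K=K_X$. This set contains the trivial subgroup and is closed under conjugation and under unions of chains. In particular, it has maximal members.

Throughout this section we assume that all members of $\mathcal N$ are hypercentral. The two lemmas below are a version of the argument used in \cite{baer} and \cite{plo58}.

\begin{lemma}\label{step} Let $U$ be a maximal member of $\mathcal N$ and $H=N_G(U)$.
\begin{itemize}
\item[1.] $H\cap X\subseteq U$.
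\item[2.] If $I<K$ are members of $\mathcal N$, then $I$ is normalized by some element of $K\cap X$ lying outside $I$.
\item[3.] Let $I\leq U$ and $N_G(I)\not\leq H$. If $u\in U\cap X$ normalizes $I$, then $\langle I,u\rangle\leq U\cap U^g$ for some $g\in G\setminus H$.
\end{itemize}
\end{lemma}
\begin{proof} If $x\in H\cap X$, then $U\langle x\rangle\in\mathcal N$ by Lemma \ref{plotkin}. Since $U$ is maximal, Claim 1 follows.

Suppose that Claim 2 fails and put $M=N_K(I)$. Then $I=M_X$, so $N_K(M)$ normalizes $I$. In other words, $N_K(M)=M$. As $K$ is hypercentral, $M=K$ and $I=K_X=K$, a contradiction.

To prove Claim 3, take $y_0\in N_G(I)\setminus H$ and put $y_i=[y_0,{}_i\,u]$. All these elements normalize $I$, and $y_i=1$ for large $i$. Hence the sequence has a term $y$ such that $y\notin H$ and $[y,u]\in H$. From $[y,u]=(u^y)^{-1}u$ we get $u^y\in H\cap X$, and so $u^y\in U$ by Claim 1. Thus $\langle I,u\rangle^y\leq U$ and we can take $g=y^{-1}$.
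\end{proof}

For a maximal member $U$ of $\mathcal N$ we set
$$\mathcal D(U)=\{(U\cap U^g)_X\mid g\in G\setminus N_G(U)\}.$$
This is a subset of $\mathcal N$.

\begin{lemma}\label{grow} Let $U$ be a maximal member of $\mathcal N$ and $H=N_G(U)$.
\begin{itemize}
\item[1.] If $D\in\mathcal D(U)$, then $N_G(D)\not\leq H$.
\item[2.] If $E\in\mathcal N$, $E\leq U$ and $N_G(E)\not\leq H$, then $E$ is a proper subgroup of some member of $\mathcal D(U)$.
\end{itemize}
In particular, $\mathcal D(U)$ has no maximal members.
\end{lemma}
\begin{proof} Let $D=(U\cap U^g)_X$ with $g\notin H$. The subgroups $U$ and $U^g$ are distinct maximal members of $\mathcal N$, so $D<U^g$. By Lemma \ref{step}(2), $D$ is normalized by an element $v\in U^g\cap X$ outside $D$. Then $v\notin U$, and Lemma \ref{step}(1) gives $v\notin H$.

In Claim 2 we have $E\neq U$, since $N_G(E)\not\leq H$. Hence $E$ is normalized by an element $u\in U\cap X$ outside $E$. By Lemma \ref{step}(3), $\langle E,u\rangle\leq U\cap U^g$ for some $g\notin H$. Being generated by elements of $X$, the subgroup $\langle E,u\rangle$ lies in $(U\cap U^g)_X$.
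\end{proof}

\section{Engel elements of finite order}

Here we treat the case where the members of $\mathcal N$ are Chernikov groups, and we prove Theorem \ref{cent}. Locally nilpotent Chernikov groups are hypercentral by Lemma \ref{structure}, so the results of Section 3 are available. The next lemma is the main step.

\begin{lemma}\label{key} Assume that all members of $\mathcal N$ are Chernikov. Let $U$ be a maximal member of $\mathcal N$ and $a\in U\cap X$. If $C_G(a)$ normalizes $U$, then $U$ is normal in $G$.
\end{lemma}
\begin{proof} Suppose that $U$ is not normal. Lemma \ref{step}(3), applied with $I=1$ and $u=a$, shows that $a$ lies in some member of $\mathcal D(U)$. By Lemma \ref{grow} there is an infinite chain
$$a\in D_1<D_2<\cdots$$
of members of $\mathcal D(U)$.

The element $a$ has finite order. So by Lemma \ref{chern}(1) the conjugates of $a$ that lie in $U$ form finitely many conjugacy classes of $U$. Let $a^{g_1},\dots,a^{g_r}$ be representatives of these classes.

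Consider any subgroup $D=(U\cap U^g)_X$ containing $a$. Then $a^{g^{-1}}\in U$, and so $a^{g^{-1}}=a^{g_iu}$ for some $i\leq r$ and $u\in U$. This means that $g=u^{-1}g_i^{-1}c$ with $c\in C_G(a)$. Since $U^c=U$, we obtain
$$U\cap U^g=U^c\cap U^{g_i^{-1}c}=\bigl(U\cap U^{g_i^{-1}}\bigr)^c.$$
Therefore $D$ is conjugate to one of the $r$ subgroups $(U\cap U^{g_i^{-1}})_X$.

It follows that $D_j$ and $D_k$ are conjugate for some $j<k$. Thus the Chernikov group $D_k$ is isomorphic to a proper subgroup of itself, which is impossible.
\end{proof}

\begin{theorem}\label{periodic} Assume that the elements of $X$ have order dividing $n$ and that all members of $\mathcal N$ are Chernikov. Then $\langle X\rangle$ is locally nilpotent.
\end{theorem}
\begin{proof} Call a subgroup $K\leq G$ bad if $K_X$ is not locally nilpotent, and suppose that $G$ is bad. We construct bad subgroups $G_0\geq G_1\geq\cdots$ and members $I_0<I_1<\cdots$ of $\mathcal N$ such that $I_k$ is a normal subgroup of $G_k$. Start with $G_0=G$ and $I_0=1$. If there exists $I\in\mathcal N$ such that $I_k<I\leq G_k$ and $N_{G_k}(I)$ is bad, put $I_{k+1}=I$ and $G_{k+1}=N_{G_k}(I)$. Otherwise stop.

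Suppose that the process never stops. The union $K$ of the subgroups $I_k$ belongs to $\mathcal N$, so it is a Chernikov group generated by elements of order dividing $n$. For every $k$ we have $K\leq G_k$, and hence $I_k$ is normal in $K$. This contradicts Lemma \ref{chern}(2).

So the process stops at some step $k$. Replace $G$ by $G_k$ and $X$ by $X\cap G_k$, and write $J=I_k$. The hypotheses are preserved and $G$ is still bad. Now $J$ is a normal subgroup of $G$ belonging to $\mathcal N$, and
\begin{equation}\label{good}
N_G(I)_X\in\mathcal N\quad\text{whenever } I\in\mathcal N \text{ and } J<I.
\end{equation}

Since $G$ is bad, there exists $a\in X\setminus J$. The subgroup $J\langle a\rangle$ belongs to $\mathcal N$ by Lemma \ref{plotkin}, and it is normalized by $C_G(a)$. Using Zorn's lemma, choose $U$ maximal among the members of $\mathcal N$ that contain $J\langle a\rangle$ and are normalized by $C_G(a)$. By (\ref{good}), $N_G(U)_X$ is another such member, and it contains $U$. Therefore
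$$N_G(U)\cap X\subseteq U.$$
In view of Lemma \ref{step}(2), this implies that $U$ is a maximal member of the whole set $\mathcal N$. Lemma \ref{key} now shows that $N_G(U)=G$. Hence $X\subseteq U$, contrary to the assumption that $G$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cent}] Take for $X$ the conjugacy class of $a$. We show that every $K\in\mathcal N$ is Chernikov. We may assume that $K\neq1$ and, after conjugation, that $a\in K$. The group $K$ is the direct product of its primary components $K_p$, where $p$ divides $n$. Let $a_p$ be the component of $a$ in $K_p$. The centralizer $C_{K_p}(a_p)=C_{K_p}(a)$ has no infinite elementary abelian subgroup, so it is Chernikov by Lemma \ref{structure}. By Blackburn's theorem each $K_p$ is Chernikov, and hence so is $K$.

Theorem \ref{periodic} now shows that $\langle X\rangle$ is locally nilpotent. Thus $\langle X\rangle$ is itself a member of $\mathcal N$ and therefore is Chernikov.
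\end{proof}

\section{Groups of finite rank}

We now allow elements of arbitrary order. The first lemma attaches to each member of $\mathcal N$ a canonical larger one with the same Hirsch length.

\begin{lemma}\label{hull} Assume that all members of $\mathcal N$ have finite abelian subgroup rank, and let $D\in\mathcal N$. Among the subgroups $K\in\mathcal N$ with $D\leq K$ and $h(K)=h(D)$ there is one, $D^*$, which contains all the others. It is normalized by $N_G(D)$.
\end{lemma}
\begin{proof} Let $\mathcal K$ be the family of subgroups in question. It is enough to show that $\langle K_1,K_2\rangle\in\mathcal K$ whenever $K_1,K_2\in\mathcal K$. Indeed, the union $D^*$ of all members of $\mathcal K$ is then a member of $\mathcal K$. It is normalized by $N_G(D)$ because $N_G(D)$ permutes the members of $\mathcal K$.

Fix a finitely generated subgroup $I\leq D$ with $h(I)=h(D)$. Every finite subset of $\langle K_1,K_2\rangle$ lies in a subgroup $P=\langle P_1,P_2\rangle$, where $P_i$ contains $I$ and is generated by a finite subset $Y_i$ of $K_i\cap X$. So we only need to prove that such a subgroup $P$ is nilpotent and that $h(P)=h(D)$.

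The groups $P_i$ are nilpotent and $h(P_i)=h(I)$, so $I$ has finite index in each of them. By Lemma \ref{core}, $P$ has a normal subgroup $A$ which is a subgroup of finite index in both $P_1$ and $P_2$. Let bars denote images in $\overline P=P/A$, and let $Y$ be the set of all conjugates in $P$ of the elements of $Y_1\cup Y_2$. Then $\overline Y$ is a normal set of left Engel elements generating $\overline P$. The orders of these elements divide $n=|P_1:A|\,|P_2:A|$.

We claim that every $W\in\mathcal N(\overline P,\overline Y)$ is Chernikov. Let $K$ be the subgroup generated by those elements of $Y$ whose images lie in $W$. Then $K/(K\cap A)\cong W$ and $K\cap A$ is nilpotent. By Lemma \ref{plotkin}, $K$ is locally nilpotent. As $Y\subseteq X$, we have $K\in\mathcal N$, and so $K$ has finite abelian subgroup rank. Its quotient $W$ is generated by elements of order dividing $n$, so the claim follows from the remarks after Lemma \ref{structure}.

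By Theorem \ref{periodic}, $\overline P$ is locally nilpotent. It is generated by finitely many elements of finite order and hence is finite. Another application of Lemma \ref{plotkin} shows that the finitely generated group $P$ is nilpotent, and $h(P)=h(A)=h(D)$, as required.
\end{proof}

\begin{theorem}\label{local} Let $X$ be a normal set of left Engel elements in a group $G$. Assume that every locally nilpotent subgroup generated by elements of $X$ has finite abelian subgroup rank. Then $\langle X\rangle$ is locally nilpotent.
\end{theorem}
\begin{proof} By Lemma \ref{structure} all members of $\mathcal N$ are hypercentral. Let $U$ be a maximal member and $H=N_G(U)$. If $H=G$, then $X\subseteq U$ by Lemma \ref{step}(1) and the result follows. So suppose that $H\neq G$. Then $\mathcal D(U)$ is nonempty and, since $h(U)$ is finite, we can choose $D\in\mathcal D(U)$ with $h(D)$ as large as possible. Let $D^*$ be as in Lemma \ref{hull} and put
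$$E=(U\cap D^*)_X.$$
Then $E\in\mathcal N$ and $D\leq E\leq U$.

Let us show that $N_G(E)\not\leq H$. If $D^*\leq U$, then $E=D^*$. In this case $N_G(E)$ contains $N_G(D)$, which does not lie in $H$ by Lemma \ref{grow}(1). If $D^*\not\leq U$, then $E<D^*$. By Lemma \ref{step}(2), $E$ is normalized by an element $v\in D^*\cap X$ outside $E$. The definition of $E$ shows that $v\notin U$, and so $v\notin H$ by Lemma \ref{step}(1).

By Lemma \ref{grow}(2) there exists $D_1\in\mathcal D(U)$ with $E<D_1$. Since $D\leq D_1$, the choice of $D$ forces $h(D_1)=h(D)$. Therefore $D_1\leq D^*$. But $D_1$ also lies in $U$ and is generated by elements of $X$, so $D_1\leq E$. This contradiction proves the theorem.
\end{proof}

It remains to deduce Theorem \ref{main}, which we state once more. The passage from left to right Engel elements follows standard lines (compare \cite[Chapter 7]{rob72}).

\begin{theorem} If $G$ is a group of finite abelian subgroup rank, then $L(G)=HP(G)$ and $R(G)=Z_\infty(G)$.
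\end{theorem}
\begin{proof} Theorem \ref{local} with $X=L(G)$ shows that the normal subgroup $\langle L(G)\rangle$ is locally nilpotent. Hence $L(G)=HP(G)$.

Put $N=\langle R(G)\rangle$. By Heineken's result and the first assertion, $N$ is locally nilpotent. We check that every element of $N$ is a right Engel element. Let $b_1,\dots,b_r\in R(G)$ and $g\in G$, and let $B$ be the subgroup generated by the conjugates of $b_1,\dots,b_r$ under all powers of $g$. For any element $b$, induction on $m$ gives
$$\langle b,b^g,\dots,b^{g^m}\rangle=\langle b,[b,g],\dots,[b,{}_m\,g]\rangle.$$
Applying this to each $b_i$, with $g$ and with $g^{-1}$, we see that $B$ is finitely generated. So $B$ is nilpotent. The $\mathbb Z\langle g\rangle$-module $B/B'$ is generated by the images of the $b_i$, each of which is annihilated by a power of $g-1$. Hence $B\langle g\rangle/B'$ is nilpotent, and by Hall's criterion so is $B\langle g\rangle$. Thus for every $b\in\langle b_1,\dots,b_r\rangle$ we have $[b,{}_m\,g]=1$ for some $m$, as required.

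Suppose that $N\not\leq Z_\infty(G)$, and let bars denote images in $\overline G=G/Z_\infty(G)$. By Lemma \ref{structure} and the remarks after it, $\overline N$ is a nontrivial hypercentral group of finite abelian subgroup rank. Its center $A$ is a nontrivial normal subgroup of $\overline G$ consisting of right Engel elements. If $A$ has an element of prime order $p$, let $V=\{v\in A\mid v^p=1\}$. Otherwise let $V=A\otimes\mathbb Q$. In both cases $V$ is a nonzero finite-dimensional vector space on which every element of $\overline G$ acts unipotently. By Kolchin's theorem $\overline G$ fixes a nonzero vector of $V$, and hence a nontrivial element of $A$. This is impossible, because $\overline G$ has trivial center. So $R(G)\subseteq Z_\infty(G)$, and the opposite inclusion holds in every group.
\end{proof}

\end{document}
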